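# Treasure Hunt with Wide Angular Hints Has Linear Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent must get within distance 1 of a treasure hidden in the plane at an unknown distance at most $D$. After each move it is shown an angle of size at most $\beta<2\pi$ that contains the treasure. Bouchard, Dieudonné, Pelc and Petit gave an algorithm of cost $O(D^{2-\epsilon})$ and asked whether linear cost is possible when $\beta>\pi$. We show that it is. One deterministic algorithm, knowing neither $D$ nor $\beta$, has cost $O(D)$ for every fixed $\beta<2\pi$. The constant is polynomial in $1/(2\pi-\beta)$, and a polynomial dependence is necessary.

## 1. Introduction

We use the model of [2]. An agent with a compass and a unit of length starts at the origin and makes straight moves of arbitrary lengths. At the start and after each move it receives a *hint*: a closed sector that has its apex at the agent and contains the treasure. An adversary chooses the hints. The treasure lies within distance $D\ge2$ of the origin, and it is found when the agent comes within distance 1 of it. The cost is the distance travelled.

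Throughout, all hints have angle at most $\beta=2\pi-\theta$, where $0<\theta\le\pi$. Thus each hint excludes an open cone of angle at least $\theta$.

**Previous results.** Without hints the optimal cost is $\Theta(D^2)$. Bouchard, Dieudonné, Pelc and Petit [2] proved that it is

- $\Theta(D)$ if all hints have angle at most $\pi$;
- $O(D^{2-\epsilon})$, for some $\epsilon=\epsilon(\beta)>0$, for each fixed $\beta<2\pi$;
- $\Theta(D^2)$ if the angles may be arbitrarily close to $2\pi$.

For $\pi<\beta<2\pi$ they asked: "Is the optimal cost linear in $D$ in this case, or is it possible to prove a super-linear lower bound on it?" They also asked whether its order of magnitude depends on $\beta$. To my knowledge, their bound $O(D^{2-\epsilon})$ has not been improved.

**New results.** From now on, all implied constants are absolute.

**Theorem 1.** There is a deterministic algorithm that, knowing neither $D$ nor $\theta$, finds the treasure at cost $O(\theta^{-33}D)$.

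**Theorem 2.** Every algorithm, even a randomized one that knows $D$ and $\theta$, has worst-case expected cost $\Omega(\min\{D/\theta,\,D^2\})$.

This answers both questions. The optimal cost is $\Theta(D)$ for every fixed $\beta<2\pi$, and the best constant factor is $\theta^{-\Theta(1)}$ as $\theta\to0$. We also give a simple algorithm of cost $O(\theta^{-2}D\log D)$. The exponent 33 is not optimized, and we do not determine the best exponent.

**Approach.** Our use of cones draws on the terrain search of de Berg, van Beusekom, van Mulken, Verbeek and Wulms [1]. They turn a bound on the slope of a terrain into a cone of positions that see the target. It then suffices to search, at each doubling scale, a grid whose number of cells depends only on the slope.

We use this correspondence in the other direction. The excluded cones force the remaining candidate positions to lie along a bounded number of terrains of bounded slope. Each scale can then be searched at linear cost (Section 2).

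To avoid paying for all $\log D$ scales, we use an adaptive zigzag, which loosely resembles the drifting zigzag of [1]. Our zigzag advances steadily and always veers away from the latest excluded cone. It eliminates a fixed fraction of any nearly straight terrain that it follows (Section 3). A terrain of bounded slope is nearly straight at most scales, so a bounded number of rounds halves the remaining work (Section 4).

The other ingredients are classical:

- doubling [3] and Whitney decompositions;
- the link between empty cones and Lipschitz graphs [5, Ch. 15];
- the square-summability of a Lipschitz graph's deviations from straightness (compare [4]);
- a potential argument of the kind used for tracking in online learning [6].

We prove everything we use.

## 2. From cones to terrains

Fix a power of two
$$k\ge\max\{2^{14},\,3\pi/\theta\}.$$
We assume that $k$ is known until the end of Section 4.

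To *query* a point is to go there and record the hint. All other hints are ignored. Repeated queries at one point count as different queries. A point is *live* if it lies in all recorded hints and has distance more than 1 from all queried points. The live set only shrinks, and the treasure is live until it is found. A set is *cleared* if it contains no live point.

A *fan* is a set of $k$ equally spaced unit vectors. Each query $p$ is made with a specified fan. Its *direction* is a vector $u$ of that fan closest to the bisector of the excluded cone, and its *ray* is $R=\{p+tu:t\ge0\}$. For live $z$, the angle between $z-p$ and $u$ is at least $\theta/2-\pi/k\ge\pi/(2k)$. Hence
$$\operatorname{dist}(z,R)\ge |z-p|/k\qquad\text{for every live }z.\tag{1}$$

Fix one fan $U$, to be used whenever we query the centre of a square. For $u\in U$, *frame $u$* is an orthonormal coordinate system $(x,y)$ with the usual origin and with $y$-axis in direction $u$.

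Squares are half-open and parallel to the original axes. The side $\ell(w)$ of a square $w$ is always an integer power of two.

**Lemma 1.** Suppose the centres of squares $w,w'$ have been queried and have the same direction $u$. Let $z\in w$ and $z'\in w'$ be live. Then, in frame $u$,
$$|x(z)-x(z')|\ \ge\ |z-z'|/k-2\max\{\ell(w),\ell(w')\}.$$

*Proof.* By symmetry assume $y(z')\ge y(z)$. Let $p$ be the centre of $w$. The point $p+(y(z')-y(z))u$ lies on the ray of $p$, within distance $|x(z)-x(z')|+\ell(w)$ of $z'$. By (1), that quantity is at least $|z'-p|/k\ge(|z-z'|-\ell(w))/k$. ∎

**A simple algorithm.** Lemma 1 already lets us clear a square of side $s\ge2$ at cost $O(k^2s\log s)$. For $r=s,s/2,\dots,1$, query the centres of the dyadic subsquares of side $r$ that contain a live point. Then choose a live point in each such square that still has one.

Fix $u$, and cut frame $u$ into vertical strips of width $r$. By Lemma 1, the chosen points of direction $u$ in one strip lie in an $r\times3kr$ rectangle. There are $O(k)$ of them, and they can be visited at cost $O(kr)$. Lemma 1 also bounds the total cost of moving between consecutive nonempty strips by $O(ks)$.

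So there are $O(k^2s/r)$ surviving squares in all, and their children can be visited at cost $O(k^2s)$. Nothing survives at $r=1$. The doubling argument at the end of Section 4 now gives cost $O(\theta^{-2}D\log D)$.

## 3. Zigzags

Put $\tau=k^{-7}$ and $\mu=\tau/k$. A *zigzag* is specified by a frame, a start $p_0=(x_0,y_0)$, a slope $a\in[-2k,2k]$, and a width $L=N\tau$, where $N$ is a positive integer. Write
$$Y(x,y)=y-y_0-a(x-x_0).$$

Its queries use the fan of directions whose angles with $(1,a)$ are odd multiples of $\pi/k$. As $k$ is even, each of these makes an angle of at least $\pi/k$ with a line of slope $a$. Call a ray *up* if $Y$ increases along it, and *down* otherwise.

For $j=0,\dots,N-1$, the agent queries $p_j$ and obtains a ray $R_j$. It sets $\sigma_j=+1$ if $R_j$ is down and $\sigma_j=-1$ if $R_j$ is up. It then moves to
$$p_{j+1}=p_j+\tau\,(1,\ a+\sigma_j/k).$$
Each step has length at most $3k\tau$, so the zigzag has length at most $3kL$.

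A *run* is a maximal block of consecutive indices with equal $\sigma_j$. The *marks* of the zigzag are the first and last queries of its runs. Let $M$ be the set of marks.

Extend the path at both ends by half-lines of slope $a$. This gives a graph $\Gamma$ over the whole $x$-axis, whose chords have slopes within $1/k$ of $a$. The angle between two nonvertical lines is at most the difference of their slopes. This gives two facts.

- **(Z1)** Along each ray $R_j$ we have $|\Delta Y|\ge(\pi/k)|\Delta x|$.
- **(Z2)** For $u$ in the zigzag's fan, let $\varphi_u:\mathbb R^2\to\mathbb R$ be the coordinate orthogonal to $u$. For all $p,p'\in\Gamma$,
$$|\varphi_u(p)-\varphi_u(p')|\ge|p-p'|\sin\tfrac{\pi-1}{k}\ge|p-p'|/k.$$

The first lemma says that a zigzag eliminates a fixed fraction of any nearly straight terrain that it follows. It also gives a margin between the eliminated part and the live points.

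**Lemma 2.** Let $g$ be piecewise linear and $2k$-Lipschitz on $J=[x_0-L,x_0+3L)$. Put $h(x)=Y(x,g(x))$, and suppose
$$|h(x_0)|+\int_J|h'|\le\frac{L}{1000k}.\tag{2}$$
After the zigzag there is a set $F\subseteq J$ of measure at least $L/(27k^3)$ such that
$$\operatorname{dist}(z,M)\le3000k^4\,|z-(x,g(x))|$$
for all $x\in F$ and all live $z$.

*Proof.* Put $x_j=x_0+j\tau$, $e_j=Y(p_j)-h(x_j)$ and $v_j=\int_{x_j}^{x_{j+1}}|h'|$. Thus $e_j$ is the signed height of $p_j$ above the graph of $g$. We have
$$|e_{j+1}-e_j-\sigma_j\mu|\le v_j,\qquad |e_0|+\sum_jv_j\le N\mu/1000.\tag{3}$$

*Step 1: many rays face the graph.* Call $j\in\{0,\dots,N-1\}$ *facing* if $\sigma_je_j>-\mu$. For facing $j$ we have $|e_{j+1}|\le|e_j|+\mu+v_j$. For every other $j$ we have $|e_{j+1}|\le|e_j|-\mu+v_j$. If $N_f$ indices are facing, summation gives
$$0\le|e_N|\le N\mu/1000+(2N_f-N)\mu.$$
Thus $N_f\ge0.49N$.

*Step 2: few indices are shallow.* Call $j$ *shallow* if its run has $m\ge100$ indices and $|e_j|<m\mu/100$.

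By (3), the runs on which $\sum v_j>m\mu/100$ contain at most $N/10$ indices in total. In any other run, two shallow indices $i<j$ satisfy
$$(j-i)\mu\le|e_i|+|e_j|+m\mu/100<3m\mu/100.$$
Such a run has no shallow indices if $m<100$, and at most $3m/100+1\le4m/100$ otherwise.

So at most $0.14N$ indices are shallow, and at least $N/3$ are facing and not shallow. Among the latter, choose a set $I$ of at least $N/(9k)$ indices with the same direction $u$ and the same residue modulo 3.

*Step 3: the set $F$.* For each $j\in I$ we find a point $q_j=(\xi_j,g(\xi_j))$ within distance $\mu$ of $R_j$, with $x_0-L<\xi_j<x_0+2L$.

If $\sigma_je_j\le0$, then $|e_j|<\mu$, and we take $\xi_j=x_j$. Otherwise, either $p_j$ is above the graph and $R_j$ is down, or $p_j$ is below it and $R_j$ is up. Follow $R_j$ until $Y$ has changed by $2L/k$. By (Z1), $x$ changes by less than $L$. Since $|Y(p_j)|\le L/k$ and $|h|<L/k$ on $J$, we are now on the other side of the graph. Take $q_j$ to be a crossing point.

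For distinct $i,j\in I$, (Z2) gives $|\varphi_u(p_i)-\varphi_u(p_j)|\ge3\mu$. As $\varphi_u$ is constant on each of these rays, $|q_i-q_j|\ge\mu$, and so $|\xi_i-\xi_j|\ge\mu/(3k)$. Therefore
$$F=\bigcup_{j\in I}\bigl[\xi_j,\ \xi_j+\mu/(3k)\bigr)\subseteq J$$
is a disjoint union. Its measure is at least $N\mu/(27k^2)=L/(27k^3)$.

*Step 4: the margin.* Let $x$ lie in the interval belonging to $j\in I$, and put $q=(x,g(x))$. Then $q$ is within $2\mu$ of $R_j$. Let $z$ be live and put $d=|z-q|$.

By (1), $|z-p_j|/k\le d+2\mu$. Since $|z-p_j|>1$ and $2\mu\le1/(2k)$, we get $1<|z-p_j|\le2kd$. Hence
$$|q-p_j|\le3kd,\qquad |e_j|\le(2k+1)|q-p_j|\le9k^2d.$$
If the run of $j$ has $m$ indices, then $\operatorname{dist}(p_j,M)\le3k\tau m=3k^2m\mu$. For $m<100$ this is less than $1<2kd$. For $m\ge100$ it is at most $300k^2|e_j|\le2700k^4d$, because $j$ is not shallow. Adding $|z-p_j|\le2kd$ proves the lemma. ∎

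The second lemma limits the live regions left between the rays, summed over all scales. It will bound the cost of visiting them.

**Lemma 3.** After any zigzag there are sets $M_r\subseteq M$, indexed by the powers of two $r$ with $1<r\le4L$, such that:

1. every live $z$ with $r/2<\operatorname{dist}(z,M)\le r$ is within $5kr$ of $M_r$;
2. $\sum_r r\cdot\#M_r=O(k^3L)$.

*Proof.* Let $M^u$ be the set of marks with direction $u$. By (Z2), $\varphi_u$ is injective on $M^u$. Call the components of $\mathbb R\setminus\varphi_u(M^u)$ the *$u$-gaps*. Let $M_r$ consist of $p_0$, $p_{N-1}$ and, for each $u$, all $p\in M^u$ for which $\varphi_u(p)$ is an endpoint of a $u$-gap of length at least $r/k$.

A bounded gap of length $b$ contributes at most $2\sum_{r\le kb}r\le4kb$ to the sum in part 2. For each $u$, the bounded gaps have total length at most $3kL$. Each unbounded gap contributes $O(L)$, as do $p_0$ and $p_{N-1}$. Summing over the $k$ directions proves part 2.

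For part 1, take a mark nearest to $z$. We are done if it is $p_0$ or $p_{N-1}$. Otherwise it is one step away from a mark of the opposite sign. So both an up mark and a down mark lie within $2r$ of $z$.

Assume that $z$ is on or above $\Gamma$; the other case is symmetric. Let $q$ be an up mark within $2r$ of $z$, and let $u$ be its direction. We claim that
$$|\varphi_u(z)-\varphi_u(p)|\ge|z-p|/k>r/(2k)\qquad\text{for all }p\in M^u.\tag{4}$$
If $(z-p)\cdot u\ge0$, this follows from (1). Suppose $(z-p)\cdot u<0$. On $\Gamma$, the function $Y$ is $(1/k)$-Lipschitz in $x$. So (Z1) gives $t\ge0$ with $z'=z-tu\in\Gamma$. Now $\varphi_u(z')=\varphi_u(z)$ and $|z'-p|\ge|z-p|$, so (4) follows from (Z2).

By (4), $\varphi_u(z)$ lies in a $u$-gap of length at least $r/k$. Let $\varphi_u(p)$, with $p\in M^u$, be the nearest endpoint of this gap. Then $p\in M_r$ and
$$|\varphi_u(p)-\varphi_u(q)|\le2|\varphi_u(z)-\varphi_u(q)|\le4r.$$
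By (Z2), $|p-q|\le4kr$. Thus $|z-p|\le5kr$. ∎

## 4. The linear-cost algorithm

The main step is the following.

**Proposition 4.** Let $Q$ be a square of side $s\ge2$. At cost $O(k^{33}s)$, the agent can find a finite family of dyadic subsquares that covers the live points of $Q$ and whose sides sum to at most $s/2$. The agent starts and ends at the centre of $Q$. Moreover, some closed tour of length $O(k^4s)$ visits the centre of $Q$ and the centres of all these subsquares.

### 4.1 Cells

Let $T$ be a finite set of queried points, at least one of which is within distance $s$ of $Q$. A *$T$-cell* is a maximal dyadic subsquare $w$ of $Q$ with $k^2\ell(w)\le\operatorname{dist}(w,T)$. The cells are disjoint and cover $Q\setminus T$.

The square $Q$ is not itself a cell, so every cell has a parent that violates the defining inequality. Hence
$$k^2\ell(w)\le\operatorname{dist}(z,T)\le3k^2\ell(w)\qquad\text{for all }z\in\overline w.\tag{5}$$
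A cell containing a live point has side more than $1/(3k^2)$. In particular, there are finitely many such cells.

For such a cell, put $L(w)=\ell(w)/(4k^4)$. This is a power of two and is at least $\tau$, so it is a multiple of $\tau$. The *zigzags of $w$* are all zigzags of width $L=L(w)$ with

- any frame $u\in U$;
- any slope in $k^{-2}\mathbb Z\cap[-2k,2k]$;
- any start within distance $\ell(w)$ of $w$ that lies on the grid $L\mathbb Z\times(L/k^2)\mathbb Z$ of that frame.

As with the grids of [1], their number does not depend on the scale. It is $O(k\cdot k^3\cdot k^{10})=O(k^{14})$. Their total width is $O(k^{10}\ell(w))$. Each has length at most $\ell(w)$ and stays within $2\ell(w)$ of $w$.

### 4.2 The procedure

Let $n=C_0k^{11}$, where $C_0$ is a sufficiently large absolute integer. Query the centre of $Q$, and let $T_0$ consist of this point. For $t=0,1,\dots,n$, do the following.

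**(a)** List the $T_t$-cells that contain a live point, and query all their centres. Let $\mathcal C_t$ consist of those that still contain a live point afterwards. Choose a live *witness* $z_w\in w$ for each $w\in\mathcal C_t$. If $t=n$ or $\mathcal C_t=\emptyset$, output $\mathcal C_t$ and stop.

**(b)** Perform all zigzags of all cells in $\mathcal C_t$. Let $T_{t+1}$ be the set of their marks.

The output covers the live points of $Q$. Write $\rho_t(z)=\operatorname{dist}(z,T_t)$. The start of every zigzag is a mark, so
$$\rho_{t+1}(z)\le L(w)\qquad\text{for }z\in w\in\mathcal C_t,\ t<n.\tag{6}$$
In particular, the $T_{t+1}$-cells are defined.

**Lemma 5.** Each $\mathcal C_t$ can be partitioned into $O(k^3)$ classes with the following property. Each class has a frame in which any two of its cells $w\ne w'$ satisfy
$$|x(z_w)-x(z_{w'})|\ \ge\ \frac{|z_w-z_{w'}|}{2k}\ \ge\ 2\max\{\ell(w),\ell(w')\}.\tag{7}$$
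Consequently $\sum_{w\in\mathcal C_t}\ell(w)=O(k^3s)$, and a closed tour of length $O(k^4s)$ visits the centre of $Q$ and the centres of all cells in $\mathcal C_t$.

*Proof.* Say that $w$ and $w'$ *conflict* if $|z_w-z_{w'}|<4k\max\{\ell(w),\ell(w')\}$. If they conflict and $\ell(w)\ge\ell(w')$, then (5) gives
$$3k^2\ell(w')\ge\rho_t(z_{w'})\ge(k^2-4k)\ell(w).$$
So the sides of conflicting cells differ by a factor of at most 6. As cells are disjoint, each conflicts with $O(k^2)$ others.

Greedy colouring gives $O(k^2)$ classes without conflicts. Split each class according to the direction $u$ of the centre query, and use frame $u$. Lemma 1 then gives (7).

Within a class, the intervals $[x(z_w),x(z_w)+\ell(w)]$ are disjoint and lie in an interval of length $O(s)$. So the sides sum to $O(s)$. By (7), visiting the witnesses in order of $x$ costs $O(ks)$. Detours to the centres add $O(s)$, as does travel from and to the centre of $Q$. ∎

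### 4.3 The cost of a round

**Lemma 6.** Each step (a) or (b) can be carried out by a closed walk from the centre of $Q$ of length $O(k^{22}s)$.

*Proof.* For step (b), follow the tour of Lemma 5. From the centre of each $w$, make one excursion of length $O(\ell(w))$ for each of its zigzags. The total length is $O(k^{17}s)$. The total width of these zigzags is $O(k^{13}s)$.

For step (a) with $t=0$, (5) shows that every cell has side at most $s/k^2$. It also shows that there are $O(k^4)$ cells of each side $b$, all within $3k^2b$ of the centre of $Q$. Separate round trips therefore cost $O(k^4s)$ in total.

For step (a) of round $t+1$, retrace the walk of step (b) of round $t$, ignoring the hints. Along the way, make detours from marks to the centres of the listed cells. It remains to bound these detours.

Consider a listed cell and a point $z$ in it that is live when the list is made. Then $z\in w$ for some $w\in\mathcal C_t$. A point of $T_{t+1}$ nearest to $z$ is a mark of a zigzag $\zeta$ of some $w'\in\mathcal C_t$. By (6), $\operatorname{dist}(z,w')\le\ell(w)+2\ell(w')$. So (5) gives
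$$k^2\ell(w)\le\rho_t(z)\le\ell(w)+2\ell(w')+3k^2\ell(w'),$$
and hence $\ell(w)\le4\ell(w')$. If $M$ denotes the set of marks of $\zeta$, then
$$1<\operatorname{dist}(z,M)=\rho_{t+1}(z)\le L(w)\le4L(w').$$

Let $r$ be the power of two with $r/2<\operatorname{dist}(z,M)\le r$, and assign the listed cell to the pair $(\zeta,r)$. By (5), its side is $\Theta(r/k^2)$. By Lemma 3, it lies within $6kr$ of a point of $M_r$. So $O(k^6\cdot\#M_r)$ cells are assigned to $(\zeta,r)$.

Each of these cells can be reached by a detour of length $O(r)$ from a mark of $\zeta$. By Lemma 3, the detours for a zigzag of width $L$ total $O(k^9L)$. Summing over all zigzags gives $O(k^{22}s)$. ∎

### 4.4 The progress made by the rounds

**Lemma 7.** If the procedure reaches round $n$, then $\sum_{w\in\mathcal C_n}\ell(w)=O(k^{11}s/n)$.

*Proof.* Fix one class of $\mathcal C_n$ from Lemma 5 and work in its frame. Let $Z$ be its set of witnesses. By (7), $Z$ lies on the graph of a piecewise linear $2k$-Lipschitz function $f:\mathbb R\to\mathbb R$. This terrain is chosen after the execution and is used only in the analysis.

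Every $z\in Z$ was live throughout the procedure. So for each $t$ it lies in a cell $w_t(z)\in\mathcal C_t$. Let $J_t(z)$ be the half-open dyadic interval of $\mathbb R$ that contains $x(z)$ and has length
$$|J_t(z)|=4L(w_t(z))=\ell(w_t(z))/k^4.$$
By (5) and (6), $\ell(w_{t+1}(z))\le\ell(w_t(z))$, and so $J_{t+1}(z)\subseteq J_t(z)$.

Put $A_t=\bigcup_{z\in Z}J_t(z)$. Then $A_0\supseteq A_1\supseteq\dots\supseteq A_n$, and $A_0$ has measure $|A_0|=O(s)$. Let $\mathcal J_t$ be the set of maximal intervals among the $J_t(z)$. These partition $A_t$, and each interval of $\mathcal J_{t+1}$ lies in an interval of $\mathcal J_t$.

Obtain $f_t$ from $f$ by replacing its graph over each $J\in\mathcal J_t$ by the chord. Each $f_t$ is piecewise linear and $2k$-Lipschitz. Both $f_t$ and $f_{t+1}$ agree with $f$ outside $A_t$ and at the endpoints of each $J\in\mathcal J_t$. This has two consequences.

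First, if $J=J_t(z)\in\mathcal J_t$ and $g$ is $f_t$ or (for $t<n$) $f_{t+1}$, then
$$|(x,g(x))-z|\le5k|J|\qquad\text{for all }x\in J.\tag{8}$$

Second, on each $J\in\mathcal J_t$ the constant $f_t'$ is the mean of $f_{t+1}'$. Therefore
$$E_t:=\int_{A_0}(f_{t+1}'-f_t')^2=\int_{A_0}(f_{t+1}')^2-\int_{A_0}(f_t')^2,
\qquad\sum_{t<n}E_t\le4k^2|A_0|.\tag{9}$$

**Claim.** For $t<n$ and $J\in\mathcal J_t$, at least one of the following holds:
$$\int_J(f_{t+1}'-f_t')^2\ge\frac{|J|}{10^8k^2},\qquad\qquad|J\setminus A_{t+1}|\ge\frac{|J|}{108k^3}.$$

Suppose the first inequality fails. Write $J=J_t(z)$, $w=w_t(z)$ and $L=L(w)$. Then $J=[x_0-L,x_0+3L)$ for some $x_0\in L\mathbb Z$. Put $g=f_{t+1}$. By Cauchy–Schwarz,
$$\int_J|g'-f_t'|\le\frac{4L}{10^4k}.$$

Choose $a\in k^{-2}\mathbb Z\cap[-2k,2k]$ within $k^{-2}$ of the slope of $f_t$ on $J$. Choose $y_0\in(L/k^2)\mathbb Z$ within $L/k^2$ of $g(x_0)$. By (8), the point $(x_0,y_0)$ is within $6k|J|\le\ell(w)$ of $z$. So these parameters define one of the zigzags of $w$, and it was performed in round $t$. It satisfies (2), because
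$$|h(x_0)|+\int_J|h'|\le\frac{L}{k^2}+\frac{4L}{k^2}+\frac{4L}{10^4k}<\frac{L}{1000k}.$$

Let $M\subseteq T_{t+1}$ be its marks, and let $F\subseteq J$ be the set given by Lemma 2. Then $|F|\ge|J|/(108k^3)$, so it suffices to show that $F\cap A_{t+1}=\emptyset$.

Suppose that $x\in F$ lies in $J'=J_{t+1}(z')\in\mathcal J_{t+1}$, and put $w'=w_{t+1}(z')$. Apply Lemma 2 to the live point $z'$, then (8) at level $t+1$, and then (5). Since $k>15000$, we get
$$\operatorname{dist}(z',M)\le3000k^4\cdot5k|J'|=15000k\,\ell(w')<k^2\ell(w')\le\rho_{t+1}(z').$$
This contradicts $M\subseteq T_{t+1}$ and proves the claim.

Summing the claim over $J\in\mathcal J_t$ gives
$$|A_t|\le10^8k^2E_t+108k^3\bigl(|A_t|-|A_{t+1}|\bigr).$$
Summing over $t<n$ and using (9), we obtain $n|A_n|=O(k^4s)$.

By (7), the intervals $J_n(z)$, $z\in Z$, are disjoint. So the sides of the cells in our class sum to $k^4|A_n|=O(k^8s/n)$. There are $O(k^3)$ classes, and the lemma follows. ∎

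*Proof of Proposition 4.* The implied constant in Lemma 7 does not depend on $n$. Choose $C_0$ so that its bound is at most $s/2$. By Lemma 6, the total cost is $O(nk^{22}s)=O(k^{33}s)$. Lemma 5 provides the tour. ∎

### 4.5 Proof of Theorem 1

We first clear a square of side $s$, starting and ending at its centre. If $s\le1$, one query at the centre clears it at no cost. Otherwise apply Proposition 4, follow the tour, and clear each output square recursively. The recursion terminates because the families are finite and the sides at least halve.

Apart from the recursive calls, the cost is at most $Bk^{33}s$ for an absolute constant $B$. By induction, the total cost is at most
$$Bk^{33}s+2Bk^{33}\cdot\frac s2=2Bk^{33}s.$$

Now clear the squares of sides $1,2,4,\dots$ centred at the origin. One of these has side at most $4D$ and contains the treasure. The treasure is found by the time that square is cleared, at total cost $O(k^{33}D)$.

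Finally, we remove the assumption that $k$ is known. Start with $k=2^{14}$. If a query returns a hint whose excluded angle is less than $3\pi/k$, return to the origin, double $k$, and start afresh.

An aborted attempt costs $O(k^{33}D)$. Indeed, its trajectory is an initial part of a valid execution, obtained by replacing the offending hint and all later hints by half-planes containing the treasure. Returning to the origin at most doubles this cost. The value of $k$ never exceeds $\max\{2^{14},6\pi/\theta\}=O(1/\theta)$, so the costs of all attempts sum to $O(\theta^{-33}D)$. ∎

## 5. Proof of Theorem 2

A treasure at distance $D$ forces cost at least $D-1\ge D/2\ge1$. This settles the case $\theta>\pi/4$, so assume $\theta\le\pi/4$.

Put $H=D/2$ and $b=5+2\theta D$. Choose the treasure uniformly at random on the comb
$$K=\bigcup_{i=0}^{\lfloor H/b\rfloor}\{ib\}\times[0,H].$$
The comb has length at least $H^2/b$ and lies within distance $D$ of the origin.

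Every point $p$ has a legal hint containing all of $K$. If the height of $p$ is outside $[0,H]$, use a half-plane. Otherwise $p$ lies in a strip $ib\le x\le(i+1)b$ with $i\in\mathbb Z$, at distance at least $b/2$ from one of its sides. Exclude the open cone between the upward vertical ray from $p$ and the ray tilted by $\theta$ towards that side. Since $H\tan\theta\le\theta D<b/2$, this cone stays in the interior of the strip up to height $H$. So it misses $K$.

These hints do not depend on the treasure. Once the algorithm's random choices are fixed, the agent therefore follows a fixed path until it finds the treasure.

A piece of this path of length at most 1 can find only treasures in a disc of radius 2. Such a disc meets $K$ in length at most 4. So the probability of finding the treasure at cost at most $c$ is at most $4(c+1)b/H^2$. It follows that the expected cost is at least
$$\frac12\left(\frac{H^2}{8b}-1\right)=\frac{D^2}{64(5+2\theta D)}-\frac12.$$
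Averaging over the algorithm's random choices, some fixed treasure position forces at least this expected cost. Since the worst-case cost is also at least 1, it is $\Omega\bigl(D^2/(1+\theta D)\bigr)=\Omega(\min\{D/\theta,D^2\})$. ∎

## References

1. S. de Berg, N. van Beusekom, M. van Mulken, K. Verbeek, J. Wulms. *Competitive searching over terrains.* arXiv:2401.01289, 2024.
2. S. Bouchard, Y. Dieudonné, A. Pelc, F. Petit. *Deterministic treasure hunt in the plane with angular hints.* Algorithmica 82 (2020), 3250–3281. Preliminary version in ISAAC 2018; arXiv:2005.00875.
3. A. Beck, D. J. Newman. *Yet more on the linear search problem.* Israel J. Math. 8 (1970), 419–429.
4. P. W. Jones. *Rectifiable sets and the traveling salesman problem.* Invent. Math. 102 (1990), 1–15.
5. P. Mattila. *Geometry of Sets and Measures in Euclidean Spaces.* Cambridge University Press, 1995.
6. M. Zinkevich. *Online convex programming and generalized infinitesimal gradient ascent.* ICML 2003.
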